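\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbf W}
\newcommand{\V}{\mathbf V}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\la}{\lambda}
\newcommand{\bl}{\bar\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sv}{\mathsf v}
\newcommand{\su}{\mathsf u}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}

\title[Shock drift and sharp rate for composite waves]{Logarithmic Shock Drift and the Sharp Convergence Rate for Composite Waves of a Liu Shock and a Rarefaction in Non-Convex Viscoelasticity}
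\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the viscoelastic system with stress $\sigma(v)=v-v^3$, Huang, Wang and Zhang proved that a weak composite wave of a 1-rarefaction and a viscous 2-Liu shock is asymptotically stable up to an undetermined shift $X(t)$. For small localized perturbations we determine both the shift and the rate of convergence. We show that $X(t)=\kappa\log t+x_\infty+o(1)$ with an explicit $\kappa\neq0$, so that no constant shift is possible, and that the uniform distance to the composite wave is exactly of order $t^{-1/2}$. Both waves may have any strength in the hyperbolic range. Degenerate shocks are included, and they obey a different formula for $\kappa$. The results extend to a class of stresses that contains $\sigma(v)=v+v^3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the strain $v$ and velocity $u$ of a viscoelastic medium, governed by
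\begin{equation}\label{VES}
v_t-u_x=0,\qquad u_t-\sigma(v)_x=\mu u_{xx},\qquad t>0,\ x\in\R,
\end{equation}
where $\mu>0$. Writing $U=(v,u)$, we prescribe
\begin{equation}\label{data}
U(0,x)=U_0(x)\longrightarrow U_\pm=(v_\pm,u_\pm)\qquad(x\to\pm\infty).
\end{equation}
The stress is smooth, with $\sigma'>0$, on an open interval $J$ containing all the strains considered. The model case is $\sigma(v)=v-v^3$ on $J=(-1/\sqrt3,1/\sqrt3)$.

\smallskip\noindent\textbf{The Inviscid Riemann Problem.}
For $\mu=0$ the characteristic speeds are $\pm\la(v)$, where $\la=\sqrt{\sigma'}$. Shocks are selected by Liu's condition. When $\sigma''$ changes sign, an admissible shock can travel at the characteristic speed of one of its end states. It is then called degenerate, and we call that side of the shock \emph{sonic}. We consider Riemann solutions made of a 1-rarefaction from $U_-$ to a state $U_m$, followed by a 2-Liu shock of speed $s$ from $U_m$ to $U_+$.

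\smallskip\noindent\textbf{Earlier Results for the Viscous Model.}
Single viscous shocks for non-convex stresses were treated under zero-mass conditions by Kawashima--Matsumura \cite{KM}, Matsumura--Mei \cite{MM} and Mei--Nishihara \cite{MN}. Howard \cite{Ho} obtained Green's function bounds for degenerate shocks in systems. Kang, Vasseur and Wang \cite{KVW} proved the stability of a shock superposed with a rarefaction for the barotropic Navier--Stokes equations, using $a$-contraction with a time-dependent shift. Chen \cite{Ch} has studied decay rates toward shifted composite waves of the Navier--Stokes--Fourier system. Mei and Yuan \cite{MY} treat single Navier--Stokes shocks of any strength, with a shift that is $o(\sqrt t)$.

The closest work is that of Huang, Wang and Zhang \cite[Theorem 2.1]{HWZ}. They take $\sigma=v-v^3$ and
\begin{equation}\label{range}
-v_+/2\le v_m<v_-<0<v_+,
\end{equation}
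with $v_+$ small and $|v_--v_m|$ small in terms of the shock. They prove that small $H^1$ perturbations converge uniformly to the composite wave whose shock is shifted by some $X(t)$ with $\dot X\to0$. Their theorem gives no rate and does not decide whether $X$ converges. They leave the stress $v+v^3$ open.

Two older results suggest that $X$ may diverge. Szepessy and Zumbrun \cite{SZ} found that viscous rarefactions of systems produce error waves of mass $O(\log t)$. Henkin and Shananin \cite{HS} found logarithmic shifts of degenerate shocks for scalar equations. As for the rate, $t^{-1/2}$ is known for the Burgers rarefaction \cite{HN}.

\smallskip\noindent\textbf{Location of the Shock and Rate of Convergence.}
We prove that $X(t)-\kappa\log t$ converges for an explicit $\kappa$, and that the solution approaches the composite wave at exactly the rate $t^{-1/2}$. This holds on the whole range \eqref{range} with $v_+<1/\sqrt3$. The perturbation is assumed small in a weighted $H^1$ norm. Some localization is necessary for a law of this kind (Remark \ref{r:tail}).

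The drift arises because viscosity makes the fan emit a 2-wave of size $1/t$, which the shock absorbs. If the left side is sonic, this wave travels at the speed of the shock and reaches it only through a self-similar Burgers layer of width $\sqrt t$. That changes $\kappa$.

We build these effects into an approximate solution. We then estimate the remainder by an energy method with a separate weight for each characteristic family, both growing in time. The use of weights that decrease along characteristics goes back to Goodman \cite{Go}. Reciprocals of supersolutions serve as weights in \cite{SW}, and our cross terms are of Kawashima's type \cite{Ka}. The energy method leaves one term, supported in the shock layer. We remove it by a compactness argument, which needs no smallness of the shock.

\subsubsection*{Notations}
We write $\langle x\rangle=(1+x^2)^{1/2}$, $\la_\bullet=\la(v_\bullet)$ and $\la'_\bullet=\la'(v_\bullet)$ for $\bullet\in\{-,m,+\}$, and $[v]=v_+-v_m$. The letters $c,C$ denote positive constants independent of $t$ and of the starting time $T$ used below. The relation $f\lesssim g$ means $f\le Cg$, and $f\asymp g$ means $f\lesssim g\lesssim f$. An expansion at infinity is \emph{differentiable} if each derivative of the remainder gains one inverse power of the variable. We fix a smooth nonincreasing function $\chi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

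\smallskip
Section \ref{s:main} describes the waves and states the results. Section \ref{s:setup} constructs the approximate solution, the weights and the shift, and deduces the results from an a priori estimate. Section \ref{s:est} proves that estimate. The Appendix treats the eigenvalue problem of the shock.

\section{Preliminaries and Main Results}\label{s:main}

\subsection{The 1-Rarefaction Wave}
We assume that $\sigma''\ne0$ on the closed interval between $v_-$ and $v_m$, and that
\[
\delta:=\la_--\la_m\ge0,\qquad u_-=u_m+\int_{v_m}^{v_-}\la(v)\,dv .
\]
The rarefaction $U^r(x/t)$ equals $U_-$ for $x\le-\la_-t$ and $U_m$ for $x\ge-\la_mt$. In between, $\la(v^r)=-x/t$ and $u^r=u_m+\int_{v_m}^{v^r}\la$. Put
\[
I:=\int_{v_-}^{v_m}\la(v)^{-1/2}\,dv .
\]
Then $\la_m'I\le0$, with equality only if $\delta=0$.

\subsection{The 2-Viscous Liu Shock Wave}
Let $v_+\neq v_m$, $s=\big((\sigma(v_+)-\sigma(v_m))/[v]\big)^{1/2}$ and $u_m=u_++s[v]$. We assume Liu's condition in the strict form
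\[
[v]\,g(v)>0\ \text{ strictly between $v_m$ and $v_+$},\qquad g(v):=\sigma(v)-\sigma(v_m)-s^2(v-v_m).
\]
Then $\la_+\le s\le\la_m$. If $s=\la_+$, we also assume $\sigma''(v_+)\ne0$. The viscous shock $U^S(\xi)$, $\xi=x-st$, solves
\begin{equation}\label{profile}
\mu s\,v^S_\xi=g(v^S),\qquad u^S+sv^S=u_m+sv_m,\qquad U^S(-\infty)=U_m,\quad U^S(+\infty)=U_+ .
\end{equation}
We fix one translate. On a non-sonic side $g$ has a simple zero, and $U^S$ converges exponentially together with its derivatives. On a sonic side with end state $U_\bullet$ the zero is double. Integrating \eqref{profile} then gives the differentiable expansion
\begin{equation}\label{tail}
v^S-v_\bullet=-\frac{\mu}{\la'_\bullet\,\xi}+O\big(\xi^{-2}\log|\xi|\big).
\end{equation}
The composite wave with shift $h\in\R$ is
\[
\widetilde U(t,x;h):=U^r(x/t)+U^S(x-st+h)-U_m .
\]

If $s=\la_m$, the drift depends on how much of the tail \eqref{tail} is present in the data at $x=-\infty$. We measure this by a number $\theta\in[0,1]$; see \eqref{centre}. If $s<\la_m$, we set $\theta=0$. Define
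\begin{equation}\label{nu}
\nu:=\theta\,\frac{\la_-+\la_m}{2\sqrt{\la_-\la_m}}+\frac{\la_m'I}{4\sqrt{\la_m}},\qquad
\gamma_L:=-\frac{\theta\delta\la'_-}{2\la_-\la'_m},\qquad
\gamma_R:=-\nu\,\frac{\la_m-s}{\la_m+s},
\end{equation}
and
\begin{equation}\label{kappa}
\kappa:=\begin{cases}
\dfrac{\mu\sqrt{\la_m}\;I}{2(\la_m+s)[v]},& s<\la_m,\\[4mm]
\dfrac{\mu(\nu-1)}{2\la_m'[v]},& s=\la_m .
\end{cases}
\end{equation}
Note that $\gamma_L\le0\le\gamma_R$ and $|\gamma_L|+\gamma_R\lesssim\delta$. We impose two hypotheses.
\begin{itemize}
\item[(H1)] Between $v_m$ and $v_+$, either $\sigma'\le4s^2$ or $\sigma'$ is monotone.
\item[(H2)] If $s=\la_m$, then $\nu>-3/2$ and $\gamma_L\ge-1/2$.
\end{itemize}

\begin{lemma}\label{l:cubic}
For $\sigma=v-v^3$, all the assumptions above hold whenever \eqref{range} holds and $v_+<1/\sqrt3$, and then $\kappa<0$. For $\sigma=v+v^3$, (H1) and (H2) hold for every pair of waves as above.
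\end{lemma}

\begin{proof}
In the first case $g=(v-v_m)(v_+-v)(v+v_m+v_+)$, $\sigma'\le1$ and $s^2\ge1-v_+^2>2/3$. On $[v_m,v_-]$ we have $\la\ge\la_m$ and $0<\la'\le\la_m'=3|v_m|/\la_m$. Hence $|\gamma_L|\le\delta/(2\la_-)<1/2$. Since $v_m^2<1/12$, we also get
\[
\frac{\sqrt{\la_-}-\sqrt{\la_m}}{2\sqrt{\la_m}}\le\frac{|\la_m'I|}{4\sqrt{\la_m}}\le\frac{3v_m^2}{4\la_m^2}<\frac1{12}.
\]
The coefficient of $\theta$ in $\nu$ equals $1+(\sqrt{\la_-}-\sqrt{\la_m})^2/(2\sqrt{\la_-\la_m})$. Thus $-1/12<\nu<1$, and $\kappa<0$ in both cases of \eqref{kappa}.

In the second case $s^2=1+v_m^2+v_mv_++v_+^2\ge1+\frac34\max(v_m^2,v_+^2)$, which gives (H1). Liu's condition reads $-1/2\le v_+/v_m<1$, so $s<\la_m$.
\end{proof}

\begin{theorem}\label{t:main}
Assume (H1) and (H2). There are $T_0,\eps_0>0$ and explicit smooth profiles $\bar U_T$, $T\ge T_0$, satisfying
\begin{equation}\label{centre}
\begin{gathered}
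\|\bar U_T-\widetilde U(T,\cdot\,;0)\|_{H^1}\le CT^{-1/4},\\
\bar U_T(x)=U_-+\frac{\theta\mu}{\la_m'|x|}\,(1,-s)+O_T(x^{-2})\quad\text{as }x\to-\infty,
\end{gathered}
\end{equation}
with the following property. If, for some $T\ge T_0$,
\begin{equation}\label{small}
\big\|(T+|x|)^{3/4}(U_0-\bar U_T)\big\|_{H^1}\le\eps_0,
\end{equation}
then \eqref{VES}--\eqref{data} has a unique global solution with $U-\bar U_T\in C([0,\infty);H^1)$ and $u_{xx}\in L^2_{\rm loc}([0,\infty);L^2)$. There are a $C^1$ function $X$ with $\dot X\to0$ and a number $x_\infty$ such that, for $t\ge1$,
\begin{gather}
|X(t)-\kappa\log t-x_\infty|\le C_T\,t^{-3/40},\label{law}\\
t^{1/2}\|U(t)-\widetilde U(t,\cdot\,;X(t))\|_{L^\infty}+t^{1/4}\|U(t)-\widetilde U(t,\cdot\,;X(t))\|_{H^1}\le C_T.\label{rate}
\end{gather}
If $v_-\ne v_m$, no shift gives a better uniform rate:
\begin{equation}\label{lower}
\liminf_{t\to\infty}\ t^{1/2}\inf_{h\in\R}\|U(t)-\widetilde U(t,\cdot\,;h)\|_{L^\infty}>0 .
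\end{equation}
The constants $T_0,\eps_0,C,C_T$ are uniform for $v_-$ in any compact set on which the assumptions hold. This set may contain $v_m$.
\end{theorem}

For a weak rarefaction the profile $\bar U_T$ is not needed. The hypothesis on the data becomes that of \cite{HWZ} with a weight.

\begin{theorem}\label{t:weak}
Fix a shock satisfying (H1) and $x_0\in\R$. If $s=\la_m$, take $\theta=1$. There are $\delta^*,\eps^*>0$ such that, if $|v_--v_m|\le\delta^*$ and
\[
\big\|\langle x\rangle^{3/4}\big(U_0-U^S(\cdot+x_0)-(U_--U_m)\one_{x<0}\big)\big\|_{L^2}
+\big\|\langle x\rangle^{3/4}\partial_x\big(U_0-U^S(\cdot+x_0)\big)\big\|_{L^2}\le\eps^*,
\]
then the solution is global and satisfies \eqref{law} and \eqref{rate}. It satisfies \eqref{lower} if $v_-\ne v_m$.
\end{theorem}

\begin{remark}
Since $v^S$ is strictly monotone, any two shifts that give uniform convergence differ by $o(1)$. So for these data the shift of \cite{HWZ} is also $\kappa\log t+x_\infty+o(1)$. By Lemma \ref{l:cubic}, convergence fails in their setting for every constant shift.
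\end{remark}

\begin{remark}
The coefficient jumps at degeneracy. For $s=\la_m$ and $\theta=1$ we have $\kappa=\mu I/(8\sqrt{\la_m}[v])+O(\delta^2)$. To leading order this is half the limit of the first formula in \eqref{kappa} as $s\to\la_m$.
\end{remark}

\begin{remark}\label{r:tail}
If $s=\la_m$, the profiles $\bar U_T$ with different $\theta$ are $O(T^{-1/4})$-close in $H^1$, but they give different values of $\kappa$. So for general $H^1$ perturbations the end states do not determine the drift. We do not claim that the exponents $3/4$ and $3/40$ are optimal. We also do not treat perturbations that are small in $H^1$ but large in the weighted norm. Hypothesis (H1) is used only in Lemma \ref{l:spec}, and may be replaced by its conclusion.
\end{remark}

\section{Set-up of the Problem and Proof of the Theorems}\label{s:setup}

Rescaling $(t,x)$, we assume $\mu=2$. All constants are uniform for $v_-$ in the compact set of Theorem \ref{t:main}, and $\la_*$ denotes the maximum of $\la_-$ on that set.

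\subsection{Reformulation of the Problem}
We use the Riemann invariants $\W=(w,z)$, defined by
\[
w+z=\int_{v_m}^v\la,\qquad w-z=u-u_m .
\]
Write $\la(v)=\ell(w+z)$ and $\ell'_m=\ell'(0)=\la'_m/\la_m\neq0$. We start the clock at a large time $T$ and shift the whole solution by
\[
S(t)=\kappa\log(t/T)+Y(t),
\]
where $Y$ is chosen in Section \ref{ss:shift}. Thus $\W(t,x)$ stands for the invariants of $U(t-T,x-S(t))$, and
\begin{equation}\label{RI}
w_t+(\dot S-\la)w_x=(w-z)_{xx},\qquad z_t+(\dot S+\la)z_x=(z-w)_{xx},\qquad t\ge T .
\end{equation}
Let $\mathcal P(\W)$ be the left side minus the right side of \eqref{RI}, with $\dot S$ replaced by $\kappa/t$.

We use the variables and scales
\begin{gather*}
\xi=x-st,\quad r=\langle\xi\rangle,\quad \rho=(r^{-1}+t^{-1/2})^{-1},\quad y=x+\la_mt,\quad \eta=y/\sqrt t,\quad b=\delta\sqrt t,\\
\eta_*=-\eta-b,\qquad d=\sqrt t+\operatorname{dist}(y,[-\delta t,0]),\qquad d_e=\sqrt t+\operatorname{dist}(y,\{-\delta t,0\}).
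\end{gather*}
The fan is $-\delta t\le y\le0$. Let $\tau_1=\min(r,t)$. Let $\tau_2=\min(r^2,t)$ on a sonic side of $\xi=0$, and $\tau_2=\tau_1$ on a non-sonic side. Then $\tau_1\le\tau_2\lesssim\rho^2$.

The \emph{left zone} is $x\le0$; there $r\gtrsim t$ and $\rho^2\asymp\tau_i\asymp t$. The \emph{right zone} is $x\ge-\la_mt/2$; there $d=d_e\asymp t+r$. We write
\[
f=O_*(h)\ \text{ if }\ |f|+\rho|f_x|\lesssim h,\qquad\qquad f\ll h\ \text{ if }\ |f|\lesssim\rho^{-1/100}h .
\]

\subsection{Construction of the Approximate 1-Rarefaction Wave}
Define, for $\gamma>-1$ and $\gamma>-2$ respectively,
\[
F_\gamma(a)=\int_0^\infty e^{-(a-a')^2/4}a'^{\gamma}\,da',\qquad
f_\gamma(a)=\int_0^\infty\big(e^{-(a-a')^2/4}-e^{-(a+a')^2/4}\big)a'^\gamma\,da'.
\]
Both solve $f''+\frac a2f'=\frac\gamma2f$, which means that $t^{\gamma/2}f(y/\sqrt t)$ solves the heat equation. Laplace's method gives the following differentiable expansions, locally uniformly in $\gamma$:
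\begin{equation}\label{asym}
\begin{aligned}
F_\gamma,\ f_\gamma&=\sqrt{4\pi}\,a^\gamma\big(1+O(a^{-2})\big)&&(a\to+\infty),\\
J_\gamma:=e^{a^2/4}F_\gamma&=C_\gamma|a|^{-1-\gamma}\big(1+O(a^{-2})\big)&&(a\to-\infty).
\end{aligned}
\end{equation}
Also $f_\gamma$ is odd and positive for $a>0$. By the differential equation,
\begin{equation}\label{asym0}
f_\gamma=C'_\gamma\big(a+\tfrac{\gamma-1}{12}a^3+O(a^5)\big)\qquad(a\to0).
\end{equation}

For a parameter $k\in[1/2,2]$ put
\[
\Phi_R=t^{\gamma_R/2}F_{\gamma_R}(\eta),\qquad \Phi_L=e^{\delta y/2+\delta^2t/4}\,t^{\gamma_L/2}F_{\gamma_L}(\eta_*),\qquad
\omega=-2\partial_y\log(\Phi_R+k\Phi_L).
\]
By the Hopf--Cole transformation, $\omega_t+\omega\omega_y=\omega_{yy}$ in the variables $(t,y)$. Let $\Omega=\sqrt t\,\omega$, $\Omega_\gamma=-2F_\gamma'/F_\gamma$ and $\omega^r=\max(-\delta,\min(y/t,0))$.

\begin{lemma}\label{l:burgers}
The following hold uniformly in $t\ge1$ and $k$.
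\begin{enumerate}
\item $|\partial_y^j(\omega-\omega^r)|\le C_jd_e^{-1-j}$ for $y\ne0,-\delta t$. For $y\ge ct$ we have $\omega=-2\gamma_R/y+O(t/y^3)$, and for $y':=y+\delta t\le-ct$ we have $\omega=-\delta-2\gamma_L/y'+O(t/|y'|^3)$. Both expansions are differentiable.
\item For fixed $A$ and $b\to\infty$, we have $\Omega-\Omega_{\gamma_R}(\eta)\to0$ in $C^1(\{\eta\ge-A\})$ and $\Omega+b+\Omega_{\gamma_L}(\eta_*)\to0$ in $C^1(\{\eta_*\ge-A\})$.
\item For $b\le1$, $|\partial_\eta^j\partial_k\Omega|\le C_je^{-\eta^2/8}$. As $(b,k)\to(0,1)$, we have $\Omega\to0$ in $C^1(\R)$ and $\partial_k\Omega\to\pi^{-1/2}e^{-\eta^2/4}$ uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
\Omega=\eta-2\partial_\eta\log\big(t^{\gamma_R/2}J_{\gamma_R}(\eta)+k\,t^{\gamma_L/2}J_{\gamma_L}(\eta_*)\big).
\]
For $a\le0$, \eqref{asym} gives $|J_\gamma^{(j)}(a)|\lesssim\langle a\rangle^{-j}J_\gamma(a)$. This proves (1) in the fan, where $\eta,\eta_*\le0$.

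Since $|\gamma_{L,R}|\lesssim\delta$ and $c\le\sqrt t/\langle b\rangle\le1/\delta$, we have $t^{\gamma/2}\asymp\langle b\rangle^\gamma$ for $\gamma=\gamma_L,\gamma_R$. So on $\eta\ge-A$ the ratio $\Phi_L/\Phi_R$ and its $\eta$-derivatives are $O(\langle b\rangle^{-1-\gamma_R}e^{-\eta^2/8})$. On $\eta_*\ge-A$ the ratio $\Phi_R/\Phi_L$ and its derivatives are $O(\langle b\rangle^{-1-\gamma_L}e^{-\eta_*^2/6})$. Together with \eqref{asym}, this gives the rest of (1), statement (2) and the bound in (3).

As $(b,k)\to(0,1)$ we have $\gamma_{L,R}\to0$ and $t^{\gamma_{L,R}/2}\to1$. Hence $(\Phi_R,\Phi_L)\to(F_0(\eta),F_0(-\eta))$ locally with all derivatives, and $F_0(\eta)+F_0(-\eta)=\sqrt{4\pi}$. The bounds already proved make the limits in (3) uniform.
\end{proof}

Define $W$ near $[-\delta,0]$ by $\ell(W(\omega))=\la^R:=\la_m-\omega$ and $W(0)=0$. Put
\[
B(\omega)=\frac{W'(\omega)}{2\la^R},\qquad
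\Gamma(\omega)=\sqrt{\la^R}\,\Big(\frac{\theta(\la_-+\la_m)}{\la'_m\sqrt{\la_-}}+\int_{-\delta}^{\omega}\frac{B(\omega')\,d\omega'}{\sqrt{\la_m-\omega'}}\Big).
\]
Then $\Gamma'+\Gamma/(2\la^R)=B$. The integral over $[-\delta,0]$ equals $I/2$, so
\begin{equation}\label{K}
K:=\Gamma(0)=2\nu/\ell'_m .
\end{equation}
In the left zone, where $n:=\la^Rt-x\asymp t+|x|$, the approximate rarefaction is
\[
\W^R=(w^R,z^R):=\big(W(\omega),\ -B(\omega)\omega_y+\Gamma(\omega)/n\big).
\]

\begin{lemma}\label{l:left}
In the left zone, $\mathcal P(\W^R)=\big(O_*(t^{-1}d^{-2}),\,O_*(t^{-1}d_e^{-2})\big)$.
\end{lemma}

\begin{proof}
Lemma \ref{l:burgers}(1) gives
\[
\omega_y=O_*(d^{-2}),\quad z^R=O_*(t^{-1}),\quad z^R_x=O_*(r^{-2}+t^{-1/2}d_e^{-2}),\quad z^R_{xx}=O_*(t^{-1}d_e^{-2}).
\]
The first component of $\mathcal P(\W^R)$ is $-W''\omega_y^2+z^R_{xx}+O_*(t^{-1})\omega_y$, which has the stated size.

Let $\mathcal T=\partial_t+\la^R\partial_x$. Up to $O_*(t^{-1}d_e^{-2})$, the second component is $\mathcal Tz^R+w^R_{xx}$. We have
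\[
\mathcal T\omega=2\la^R\omega_y+\omega_{yy},\qquad \mathcal T\omega_y=2\la^R\omega_{yy}-\omega_y^2+\omega_{yyy},\qquad \mathcal Tn=-t\,\mathcal T\omega .
\]
Therefore
\[
\mathcal Tz^R+w^R_{xx}=-B\omega_y^2+2\la^R\omega_y\Big(\frac{\Gamma'}n+\frac{t\Gamma}{n^2}\Big)+O_*(t^{-1}d_e^{-2}).
\]
Outside the fan $d=d_e$, so each term is admissible. In the fan, $n-2\la^Rt=t\omega-y=O_*(t/d_e)$. By the equation for $\Gamma$, the two main terms then add up to $B\omega_y(t^{-1}-\omega_y)+O_*(t^{-2}d_e^{-1})$. This is $O_*(t^{-1}d_e^{-2})$.
\end{proof}

\subsection{Construction of the Approximate Composite Wave}
Let $\W^S$ denote the invariants of $U^S$. Define
\begin{gather*}
v^1=\kappa v^S_\xi\int_0^\xi\Big(\frac{v^S-v_+}{v^S_\xi}+\frac1s\Big)d\xi',\qquad u^1=\kappa(v^S-v_+)-sv^1,\\
\W^1=(w^1,z^1)=\tfrac12\big(\la(v^S)v^1+u^1,\ \la(v^S)v^1-u^1\big).
\end{gather*}
By \eqref{profile}, $su^1+\sigma'(v^S)v^1+2u^1_\xi=\kappa(u^S-u_+)$. This relation and the definition of $u^1$ say that the terms of order $1/t$ in $\mathcal P(\W^S+\W^1/t)$ cancel.

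We match this inner corrector with an outer corrector $\W^o$. On a sonic side we use
\[
\varpi=\frac2{\sqrt t}\,\frac{f'_{\hat\nu}}{f_{\hat\nu}}\Big(\frac{|\xi|}{\sqrt t}\Big),\qquad \hat\nu=\nu\ \text{ for }\xi<0,\qquad \hat\nu=1\ \text{ for }\xi>0 .
\]
The function $-\varpi$ solves Burgers' equation in $(t,|\xi|)$, and $\varpi=2/|\xi|$ when $\hat\nu=1$. All the expansions in the following three cases are differentiable.

\smallskip\noindent\underline{The side $\xi>0$.} Put $\W^o=0$. If $s>\la_+$, then $\W^1$ decays exponentially. If $s=\la_+$, then \eqref{tail} gives $w^1=O(1/r)$ and $z^1=O(1)$.

\smallskip\noindent\underline{The side $\xi<0$, with $s<\la_m$.} Put
\[
\W^o=\Big(\frac{2\gamma_R}{\ell'_m(x+\la_mt)},\ \frac K{\la_mt-x}\Big).
\]
As $\xi\to-\infty$, $\W^1$ converges exponentially to
\[
\frac{\kappa[v]}2\Big(-\frac{\la_m-s}{\la_m+s},\ \frac{\la_m+s}{\la_m-s}\Big).
\]
By \eqref{kappa} and \eqref{K}, $\kappa[v]=2K/(\la_m+s)$. So this limit equals $t\W^o|_{x=st}$.

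\smallskip\noindent\underline{The side $\xi<0$, with $s=\la_m$.} Put
\[
\W^o=\big(Z_\xi/(2s),\ Z\big),\qquad Z=(\varpi-2/|\xi|)/\ell'_m .
\]
By \eqref{asym} and \eqref{asym0}, $|\partial_\xi^jZ|+t|\partial_t\partial_\xi^jZ|\lesssim r^{-j}\min(r/t,1/r)$, where $\partial_t$ is taken at fixed $\xi$. For $r\le\sqrt t$ we have $Z=(\nu-1)|\xi|/(3\ell'_mt)+O(r^3/t^2)$. On the other hand, \eqref{tail} gives $v^1=\kappa[v]|\xi|/3+O(\log 2r)$, so
\[
w^1=-\kappa[v]/6+O(r^{-1}\log2r),\qquad z^1=s\kappa[v]|\xi|/3+O(\log2r).
\]
The leading terms of $\W^1/t$ and $\W^o$ agree, because $s\kappa[v]=(\nu-1)/\ell'_m$.

\smallskip
With $\chi_1=\chi(|\xi|/t^{1/3})$ and $\chi_2=\chi(2+2x/(\la_mt))$, define
\begin{equation}\label{ansatz}
\bar\W=(\bar w,\bar z):=\chi_2\W^R+(1-\chi_2)\big(\W^S+\chi_1\W^1/t+(1-\chi_1)\W^o\big).
\end{equation}
Let $\bar U$ be the corresponding pair $(v,u)$. The profile $\bar U_T$ of Theorem \ref{t:main} is $\bar U$ at $t=T$, $k=1$. Set
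\[
\bl=\ell(\bar w+\bar z),\quad \bar\ell'=\ell'(\bar w+\bar z),\quad \mathcal V=\bar\ell'(\bar z_x-\bar w_x),\quad D_1=\partial_t-\bl\partial_x,\quad D_2=\partial_t+\bl\partial_x .
\]

\begin{lemma}\label{l:app}
Let $(R_1,R_2)=\mathcal P(\bar\W)$ with $k$ frozen, and let $R_0=t^{-1}(t^{1/3}+r)^{-2}\log t$. For large $t$,
\begin{gather}
R_1=O_*(R_0+t^{-1}d^{-2}),\qquad R_2=O_*(R_0+t^{-1}d_e^{-2}),\label{res}\\
\bar w_x=O_*(r^{-2}+d^{-2}),\qquad \bar z_x=O_*(r^{-2}+t^{-1/2}d_e^{-2}),\qquad |\bar\W_t|\lesssim\rho^{-2},\label{grad}\\
\bar w_k=O_*(t^{-1/2}e^{-\eta^2/8}),\qquad \bar z_k=O_*(t^{-1}e^{-\eta^2/8})\qquad\text{if }b\le1,\label{dk}\\
|\partial_x^j(\bar U-\widetilde U(t,\cdot\,;0))|\lesssim d_e^{-1}+(\sqrt t+r)^{-1},\qquad j=0,1.\label{close}
\end{gather}
In the left zone, $\bl=\la_m-\omega+O(t^{-1})$ and $\mathcal V=\omega_y+O(t^{-3/2})$. In the right zone, on a sonic side and for $|\xi|\ge1$,
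\begin{equation}\label{sonic}
\bl-s=-\varpi\operatorname{sgn}\xi+O(r^{-2}\log2r),\qquad \mathcal V=-\partial_{|\xi|}\varpi+O(r^{-3}\log2r).
\end{equation}
\end{lemma}

\begin{proof}
All statements other than \eqref{res} are read off from Lemma \ref{l:burgers} and the expansions above. For \eqref{sonic}, note that $w^S_\xi=\frac12(\la(v^S)-s)v^S_\xi=O(r^{-3})$. It remains to prove \eqref{res} in the right zone. Each bound below gains a factor $1/r$ under $\partial_\xi$.

For $|\xi|\le2t^{1/3}$ we have $|\partial_\xi^j\W^1|\lesssim r^{1-j}$. Hence $\mathcal P(\W^S+\W^1/t)=O(r/t^2)=O(R_0)$.

For $|\xi|\ge t^{1/3}$ we claim that $\mathcal P(\W^S+\W^o)=O(t^{-1}r^{-2}\log t)$. On the side $\xi>0$ this residual is $\kappa\W^S_\xi/t$. On a non-sonic left side it is $O(t^{-3})$, because $\W^o$ solves the inviscid system linearized at $U_m$. On a sonic left side, subtract the equation of $\W^S$ and let $z_0=2/(\ell'_m|\xi|)$. By \eqref{tail} and the bounds on $Z$, the two components are, up to the claimed error,
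\[
-2s\,w^o_\xi+Z_{\xi\xi}\qquad\text{and}\qquad Z_t+\ell'_m\big(z_0Z+\tfrac12Z^2\big)_\xi-Z_{\xi\xi}.
\]
The first vanishes by definition. The second vanishes because $\ell'_mz_0$ and $\ell'_m(z_0+Z)$ both solve Burgers' equation in $(t,\xi)$.

Now suppose that two approximate solutions with difference $\Delta=(\Delta_1,\Delta_2)$ are glued by $\chi_j$. The extra error in the $i$-th equation is
\[
O\big(|D_i\chi_j||\Delta_i|+(r^{-1}+|\Delta|)(|\Delta_x|+|\Delta|/r)\big),\qquad\text{with }|D_i\chi_j|\lesssim1/\tau_i .
\]
Where $\chi_1$ varies, the matching above gives $|\Delta_i|\lesssim\tau_it^{-5/3}\log t$. Where $\chi_2$ varies, Lemma \ref{l:burgers}(1), \eqref{asym} and \eqref{K} show that both pieces equal
\[
\big(2\gamma_R/(\ell_m'y),\ K/(\la_mt-x)\big)+O(t^{-2}\log t).
\]
In both regions the extra error is therefore $O(R_0)$.
\end{proof}

\subsection{Construction of the Weight Functions}
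The weights are built from positive solutions of the linearized Burgers equation. Let $f$ and $\tilde f$ be either $F_\gamma$ and $F_{\gamma'}$ on $\R$, or $f_\gamma$ and $f_{\gamma'}$ on $(0,\infty)$, where $\gamma'<\gamma$. Put $G^0=-(\tilde f/f)'$. Differentiating the Hopf--Cole formula shows that $\Theta=t^{-(1+\gamma-\gamma')/2}G^0(y/\sqrt t)$ solves
\[
L_\alpha\Theta:=\Theta_t+(\alpha\Theta)_y-\Theta_{yy}=0,\qquad \alpha=-2t^{-1/2}(f'/f)(y/\sqrt t).
\]
Moreover $G^0>0$. Indeed, $e^{a^2/4}(f'\tilde f-f\tilde f')$ vanishes at the left endpoint and has derivative $\frac12(\gamma-\gamma')e^{a^2/4}f\tilde f>0$.

\smallskip\noindent\underline{A supersolution on a sonic side.} Take $f=f_{\hat\nu}$ and $\tilde f=f_{\hat\nu-1/2}$, which (H2) allows. Then $G^0\asymp a$ near $0$ and $G^0\asymp a^{-3/2}$ at infinity. Put
\[
\Theta^s=t^{-0.7}\big(\chi(a)a^{0.9}+N_1G^0(a)\big),\qquad a=|\xi|/\sqrt t .
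\]
Apply $t^{1.7}L_{-\varpi}$, with $|\xi|$ as the space variable. The second term gives $0.05N_1G^0$. The first gives $(0.29+o(1))a^{-1.1}$ as $a\to0$, and zero for $a\ge2$. So for $N_1$ large,
\begin{equation}\label{sup-s}
L_{-\varpi}\Theta^s\ge c\,(t^{-1}+\xi^{-2})\,\Theta^s .
\end{equation}

\smallskip\noindent\underline{A supersolution for the fan.} Take $f=F_\gamma$ and $\tilde f=F_{\gamma-0.12}$, for $\gamma=\gamma_L,\gamma_R$. Then $G^0\asymp a^{-1.12}$ at $+\infty$ and $G^0\asymp|a|^{-0.88}$ at $-\infty$. Let $G_\gamma=\chi+N_1G^0$. Define
\begin{gather*}
G=\chi(b/b_0)\big(e^{-\eta^2/4}+\eps_1\langle\eta\rangle^{-1.12}\big)+\big(1-\chi(b/b_0)\big)G_{\gamma_R}(\eta)G_{\gamma_L}(\eta_*),\\
\Theta=t^{-0.54}G .
\end{gather*}
Then $G\asymp(d/\sqrt t)^{-1.12}$, $|\partial_y^j\Theta|\lesssim d^{-j}\Theta$ for $j\le2$, and $|\Theta_t+\omega\Theta_y|\lesssim\Theta/t$.

\begin{lemma}\label{l:super}
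One can choose $N_1,b_0$ large and $\eps_1,c>0$ small so that, for all small $b_1>0$ and $|k-1|\le b_1$,
\begin{equation}\label{sup-f}
\frac{L_\omega\Theta}{\Theta}\ge\frac ct-\mathcal B,\qquad
\mathcal B:=\frac Ct\one_{\{b_1\le b\le2b_0\}}+\frac{e^{-\eta^2/4}}{4tG}\one_{\{b\le b_1\}} .
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
t^{1.54}L_\omega\Theta=-0.54G-\tfrac\eta2G_\eta+\tfrac b2G_b+(\Omega G)_\eta-G_{\eta\eta}.
\]
For $b\le2b_0$ this is $O(G)$.

Let $b\le b_1$. With $\Omega$ replaced by $0$, the expression equals
\[
-0.04e^{-\eta^2/4}+\eps_1\big(0.02\langle\eta\rangle^{-1.12}+O(\langle\eta\rangle^{-3.12})\big).
\]
For small $\eps_1$ this is at least $2cG-\frac14e^{-\eta^2/4}$. By Lemma \ref{l:burgers}(3), $|(\Omega G)_\eta|\le cG$ if $b_1$ is small.

For $b\ge2b_0$, first replace $(G,\Omega)$ by $(G_\gamma,\Omega_\gamma)$. The term $N_1G^0$ gives $0.02N_1G^0$. The term $\chi$ gives zero for $\eta\ge2$, and gives $\Omega_\gamma'-0.54\to0.46$ as $\eta\to-\infty$. For $N_1$ large the sum is at least $2cG_\gamma$.

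Now consider the product. By Lemma \ref{l:burgers}(1), the operator $t(\partial_t+\omega\partial_y)$ maps $\eta$ to $O(\langle\eta\rangle)$ and $\eta_*$ to $O(\langle\eta_*\rangle)$. So a factor whose argument is at most $-A$ contributes $O(A^{-0.88})$ to $tL_\omega\Theta/\Theta$. If both arguments are at most $-A$, then $\Omega_\eta=1+O(A^{-2})$, and the total is $0.46+O(A^{-0.88})$. Fix $A$ large, and then $b_0\ge A$ large. In the two remaining regions the claim follows from Lemma \ref{l:burgers}(2) and the preceding paragraph.
\end{proof}

\noindent\underline{The weights.} Let $m=1.15$ and $\Pi=(1+r/t)^{3/2}$. Choose smooth positive functions $h_1,h_2$ of $\varsigma=x/t$ as follows.
\begin{itemize}
\item $h_1$ is defined for $\varsigma<s$ and equals $1$ on $[-2\la_*,0]$. It is nonincreasing to the left of this interval and nondecreasing to its right. It is a constant multiple of $|\varsigma|^{0.38}$ near $-\infty$, and of $(s-\varsigma)^{-0.05}$ near $s$.
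\item $h_2$ is nonincreasing and locally constant outside $[-3\la_*,0]$, and $h_2'\le-N_2h_2$ on $[-2\la_*,-\la_m/2]$.
\end{itemize}
Put $a^{\rm in}=t^{-0.3}|\xi|^{0.05}(t+N_2|\xi|)^{1.45}$. For $|\xi|\ge1$ define
\[
a_1=\begin{cases}h_1/\Theta,&\xi\le-1,\\ a^{\rm in},&\xi\ge1,\end{cases}\qquad\qquad
a_2=\begin{cases}h_2/\Theta^s&\text{on a sonic side},\\ h_2\,a^{\rm in}&\text{on a non-sonic side}.\end{cases}
\]
Both are comparable to $t^m$ at $|\xi|=1$. Extend them smoothly to $|\xi|\le1$, keeping $\log(t^{-m}a_i)$ bounded together with its derivatives. Finally set
\[
a_0=N_3\,t^m\rho^{0.7}\,\Pi,\qquad\qquad \M_i=-D_i\log a_i+\mathcal V-a_i(1/a_i)_{xx}\quad(i=1,2).
\]
The large constants $N_2$ and $N_3$ are fixed in Lemmas \ref{l:weights} and \ref{l:energy}.

\begin{lemma}\label{l:weights}
For $N_2$ and $t$ large, $|k-1|\le b_1$ and $i,j\in\{1,2\}$,
\begin{gather}
a_j\ll a_0\ll a_i\tau_i,\qquad a_j\ll a_i\tau_1,\qquad a_{jx}\ll a_i,\label{w1}\\
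t^{0.54}\Pi\lesssim a_i,\qquad a_0\lesssim t^{1.5}\Pi,\qquad t^{2.04}\lesssim a_0a_i,\qquad a_i\tau_i\lesssim t^mr^{3/2},\label{w2}\\
|\partial_x\log a_0|+|\partial_x\log a_i|\lesssim\rho^{-1},\qquad |D_i\log a_0|+|D_i\log a_i|\lesssim\tau_i^{-1},\label{w3}\\
\M_1+\mathcal B\ge(c_1-C\rho^{-1/100})/\tau_1,\qquad \M_2\ge(c_1-C\rho^{-1/100})/\tau_2,\label{w4}
\end{gather}
with $c_1>0$ independent of $b_1$. In the left zone, $a_1\ll a_2$.
\end{lemma}

\begin{proof}
Up to constant factors, the weights divided by $\Pi$ have the following sizes.
\[
\begin{array}{ll}
a^{\rm in}: & t^{1.15}\tau_1^{0.05};\\[1mm]
h_1/\Theta: & t^{1.15}r^{-0.05}\ \text{(right zone)},\qquad t^{-0.02}\min(d,t)^{1.12}\ \text{(left zone)};\\[1mm]
1/\Theta^s: & t^{1.15}r^{-0.9}\ \ (r\le\sqrt t),\qquad t^{-0.05}\tau_1^{1.5}\ \ (r\ge\sqrt t);\\[1mm]
a_0: & t^{1.15}r^{0.7}\ \ (r\le\sqrt t),\qquad t^{1.5}\ \ (r\ge\sqrt t).
\end{array}
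\]
Comparing exponents gives \eqref{w2}, the first two relations in \eqref{w1}, and the last assertion. The third relation in \eqref{w1} then follows from $|a_{2x}|\lesssim a_2/r$ and $|a_{1x}|\lesssim a_1(r^{-1}+d^{-1})$. For \eqref{w3}, differentiate the definitions and use $|D_2r|/r\lesssim r^{-2}+t^{-1}$ on a sonic side.

It suffices to prove \eqref{w4} for large $\rho$. For $\xi\le-1$, Lemma \ref{l:app} gives
\[
\M_1-\frac{L_\omega\Theta}\Theta-\frac{h_1'}{h_1}\,\frac{\bl+x/t}t\ll\frac1{\tau_1}.
\]
The product containing $h_1'$ is nonnegative, and it is at least $c/r$ when $x/t$ is near $s$. So \eqref{sup-f} gives the claim.

Where $a_i$ is built from $a^{\rm in}$, we have $D_i|\xi|\le-c$. For $N_2\ge1/c$ this gives $-D_i\log a^{\rm in}\ge0.3/t+0.05c/r$. The remaining terms of $\M_i$ are $O(r^{-2}+d^{-2})$, apart from $-D_2\log h_2\ge0$. We have $d^{-2}\lesssim r^{-2}$ unless $x/t\in[-2\la_*,-\la_m/2]$. On that interval $-D_2\log h_2\ge cN_2/t$, which dominates $|\mathcal V|\lesssim1/t$.

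On a sonic side, in the right zone, use \eqref{sonic} and \eqref{sup-s}. In the left zone, $1/\Theta^s=Ct^{-0.05}|\xi|^{3/2}(1+O(t/\xi^2))$ and $D_2|\xi|=s-\bl\le Ct^{-1/2}$. Hence $D_2\log\Theta^s\ge0.04/t$, and $h_2$ again absorbs $\mathcal V$.
\end{proof}

\subsection{Construction of the Shift Function}\label{ss:shift}
Let $k=k(t)$ and define
\[
\V=(\phi,\psi)=\W-\bar\W,\qquad p=\phi+\psi,\qquad q=\phi-\psi .
\]
Let $\mathfrak l(\V)=\int\chi_0(\xi)\,p\,d\xi$, where $\chi_0\in C_c^\infty(-1,1)$ is normalized by $\mathfrak l(\W^S_\xi)=1$. We determine $Y$ and $k$ by
\begin{equation}\label{ode}
\dot Y=\mathfrak l(\V),\qquad \dot k=N_4\one_{\{b\le b_1\}}\,t^{-1.04}\int a_1\phi\,\bar w_k\,dx,\qquad Y(T)=0,\quad k(T)=1 .
\end{equation}
The constants $N_4$ and $b_1$ are fixed in Lemma \ref{l:energy}. The parameter $k$ takes up the mass of the 1-wave until the fan has opened. This makes the estimates uniform as $\delta\to0$.

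The perturbation solves
\begin{equation}\label{per}
\begin{aligned}
\phi_t+(\dot S-\la)\phi_x-q_{xx}&=Q_1:=(\la-\bl-\dot Y)\bar w_x-\dot k\bar w_k-R_1,\\
\psi_t+(\dot S+\la)\psi_x+q_{xx}&=Q_2:=-(\la-\bl+\dot Y)\bar z_x-\dot k\bar z_k-R_2 .
\end{aligned}
\end{equation}
Its energy and dissipation are
\begin{gather*}
\E=\int\big(a_1\phi^2+a_2\psi^2+a_0|\V_x|^2\big)dx,\qquad \D=\int\big(\mathfrak d+a_0q_{xx}^2\big)dx,\\
\mathfrak d=a_1\big(\phi_x^2+\phi^2/\tau_1\big)+a_2\big(\psi_x^2+\psi^2/\tau_2\big).
\end{gather*}

\subsection{Proof of Theorems \ref{t:main} and \ref{t:weak}}
We use the standard local theory (compare \cite[Proposition 3.1]{HWZ}). Suppose that $U_0-\bar U_T\in H^1$ and that $v_0$ takes values in a compact subset of $J$. Then there is a unique local solution in the class of Theorem \ref{t:main}. It continues as long as its $H^1$ distance to $\bar U_T$ stays bounded and $v$ stays in a compact subset of $J$. The weight $\langle x\rangle^{3/4}$ is propagated, by the $H^1$ estimate with truncated weights. Given the solution, \eqref{ode} is locally Lipschitz in $(Y,k)$ and piecewise continuous in $t$, so it has a unique local solution.

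\begin{proposition}[A priori estimates]\label{p:apriori}
There are $T_0$ and $C_0$ with the following property. If $T\ge T_0$, and if $\E\le1$ and $|k-1|\le b_1$ on $[T,t_1]$, then on that interval
\begin{gather}
\|\V\|_{L^\infty}\lesssim t^{-0.51},\qquad t^m\dot Y^2\lesssim\min(\E,\D),\qquad \dot k^2\lesssim t^{-2.04}\min(\E,t\D),\label{point}\\
\E(t)+\int_T^t\D\,dt'\le C_0\big(\E(T)+T^{-0.05}\big).\label{apriori}
\end{gather}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
The first line of \eqref{centre} follows from \eqref{close}. As $x\to-\infty$, Lemma \ref{l:burgers}(1) and \eqref{nu} give
\[
\bar w-W(-\delta)=\frac{\theta\delta}{\la_m'|x|}+O_T(x^{-2}),\qquad \bar z=\frac{\theta(\la_-+\la_m)}{\la_m'|x|}+O_T(x^{-2}).
\]
This is the second line of \eqref{centre}.

All the weights are $O((t+|x|)^{3/2})$, so \eqref{small} implies $\E(T)\lesssim\eps_0^2$. For $\eps_0$ small and $T_0$ large, Proposition \ref{p:apriori} improves its own hypotheses to $\E\le1/2$ and $|k-1|\le CT^{-0.02}\le b_1/2$. By continuation the solution is global, and \eqref{point}--\eqref{apriori} hold for all $t\ge T$. In particular $\dot S\to0$, and
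\[
\int_t^\infty|\dot Y|\,dt'\lesssim t^{-(m-1)/2}\Big(\int_T^\infty\D\,dt'\Big)^{1/2}\lesssim t^{-3/40}.
\]
In the original variables put $X(t)=S(t+T)-sT$. This proves \eqref{law}.

Undoing the shifts in time and space changes $U^r$ by $O_T(t^{-1}\log 2t)$ in $L^\infty$ and by $O_T(t^{-1/2}\log 2t)$ in $H^1$. Also $\|\V\|_{H^1}\lesssim t^{-0.27}$ by \eqref{w2}. So \eqref{rate} follows from \eqref{close} and \eqref{point}.

Let $\delta>0$. At $y=0$, Lemma \ref{l:burgers}(2) and \eqref{point} give
\[
\sqrt t\,\big(u+sv-u_m-sv_m\big)\longrightarrow-\Big(1+\frac s{\la_m}\Big)\frac{\Omega_{\gamma_R}(0)}{\ell'_m}.
\]
The limit is not zero, since $F_\gamma'(0)>0$. In the original variables this point lies within $O_T(\log t)$ of the edge of the fan, so there $U^r=U_m+O_T(t^{-1}\log t)$. By \eqref{profile}, $u+sv$ is the same constant on every translate of $U^S$. This proves \eqref{lower}.
\end{proof}

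\begin{proof}[Proof of Theorem \ref{t:weak}]
Hypothesis (H2) holds for $v_-$ near $v_m$. For $v_-=v_m$ and $k=1$ we have $\kappa=0$, $\omega=0$ and $\W^1=\W^o=0$. By \eqref{tail}, $\bar U_T-U^S(\cdot-sT)$ and its derivative are then $O(r^{-2}\log r)$ and supported in $x\le0$. The norm of this difference in \eqref{small} is $O(T^{-3/4}\log T)$. Fix $T$ so large that it is much smaller than $\eps_0$.

With $T$ fixed, consider the weighted $L^2$ norms of
\[
\bar U_T-U^S(\cdot-sT)-(U_--U_m)\one_{x<x_0+sT}\qquad\text{and}\qquad\partial_x\big(\bar U_T-U^S(\cdot-sT)\big).
\]
The $1/|x|$ tails cancel, by \eqref{tail} and \eqref{centre}. So both norms are continuous in $v_-$, by dominated convergence. Hence $U_0(\cdot-x_0-sT)$ satisfies \eqref{small} if $\delta^*$ and $\eps^*$ are small, and Theorem \ref{t:main} applies. The translation changes $X$ by a constant. As above, its effect on $U^r$ is of lower order.
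\end{proof}

\section{A Priori Estimates via Weighted Energies}\label{s:est}

We work under the hypotheses of Proposition \ref{p:apriori}. The identities below are justified at the available regularity by Friedrichs mollification and truncation of the weights. We write $\|\cdot\|_R$ for the norm of $L^2(|\xi|\le R)$.

Call a quantity \emph{negligible} if, for each $\eps>0$, there are $R$ and $C$ such that its absolute value is at most
\[
\eps\D+Ct^m\big(\|\V\|_R^2+\|\V_x\|_R^2\big)+Ct^{-1.05}
\]
for all large $t$. The integral of a function that is $\ll\mathfrak d$ is negligible. So is the geometric mean of such an integral and $\D+t^{-1.05}$.

We shall also use \eqref{per} in the form
\begin{equation}\label{per2}
\begin{aligned}
D_1\phi-q_{xx}&=\hat Q_1:=\bar\ell'\bar w_x\phi-\dot k\bar w_k+g_1,\\
D_2\psi+q_{xx}&=\hat Q_2:=-\bar\ell'\bar z_x\psi+g_2,
\end{aligned}
\end{equation}
where
\begin{align*}
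g_1&=(\la-\bl-\dot S)\phi_x+\big(\bar\ell'\psi+O(p^2)-\dot Y\big)\bar w_x-R_1,\\
g_2&=-(\la-\bl+\dot S)\psi_x-\big(\bar\ell'\phi+O(p^2)+\dot Y\big)\bar z_x-\dot k\bar z_k-R_2 .
\end{align*}
Sources are measured by $\|(g_1,g_2)\|_*^2=\int(a_1\tau_1g_1^2+a_2\tau_2g_2^2)\,dx$.

\begin{lemma}\label{l:source}
The bounds \eqref{point} hold, and $\|(g_1,g_2)\|_*^2$ is negligible. Moreover,
\begin{gather}
\|(\hat Q_1,\hat Q_2)\|_*^2+\big\|\rho\,\partial_x\big(\dot Y\bar\W_x+\dot k\bar\W_k+(R_1,R_2)\big)\big\|_*^2\lesssim\D+t^{-1.05},\label{src}\\
\int a_0|q_x|\,p_x^2\,dx\lesssim t^{-0.03}\D .\label{cubic}
\end{gather}
\end{lemma}

\begin{proof}
Let $\underline a=\min(a_1,a_2)$. We have $a_0\lesssim\underline a\rho^2$. With \eqref{w3}, the one-dimensional Sobolev inequality gives
\[
\|(a_0a_1)^{1/4}\phi\|_{L^\infty}^2+\|(a_0a_2)^{1/4}\psi\|_{L^\infty}^2\lesssim\E,\qquad \|(a_0\underline a)^{1/4}q_x\|^2_{L^\infty}\lesssim\D .
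\]
The first bound and \eqref{w2} give $\|\V\|_{L^\infty}\lesssim t^{-0.51}$. The left side of \eqref{cubic} is at most
\[
\|(a_0/\underline a)^{1/2}q_x\|_{L^\infty}\|a_0^{1/2}p_x\|_{L^2}\|\underline a^{1/2}p_x\|_{L^2},
\]
and $a_0/\underline a^3\lesssim t^{-0.12}$. This proves \eqref{cubic}. The bounds on $\dot Y$ and $\dot k$ follow from \eqref{ode} and $\int a_1\bar w_k^2\lesssim t^{0.04}$.

Over the left zone, $\int a_1d^{-4}\lesssim t^{-0.46}$ and $\int a_2d_e^{-4}\lesssim t^{-0.05}$. Over $\R$, $\int t^mr^{3/2}R_0^2\lesssim t^{-1.35}\log^2t$. By \eqref{w2} and Lemma \ref{l:app} we obtain
\[
\|(R_1,R_2)\|_*^2\lesssim t^{-1.05},\quad \|\bar\W_x\|_*^2\lesssim t^m,\quad \|(\bar w_k,0)\|_*^2\lesssim t^{1.04},\quad \|(0,\bar z_k)\|_*^2\lesssim t^{0.95},
\]
the last two for $b\le1$. The same bounds hold after applying $\rho\partial_x$. So the terms of $g_i$ containing $R_i$, $\dot Y$ or $\dot k$ are negligible, and $\|(\dot k\bar w_k,0)\|_*^2\lesssim\D$. This also bounds the second term of \eqref{src}.

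The transport terms in $g_i$ contribute $O(t^{-0.02}\D)$, because $|\la-\bl|+|\dot S|\lesssim t^{-0.51}$. For the coupling terms, note that $\tau_1^2\tau_2(r^{-4}+t^{-3})\lesssim1$. Together with \eqref{grad}, \eqref{w1} and $a_1\ll a_2$ in the left zone, this gives
\[
a_1\tau_1\bar w_x^2\ll a_2/\tau_2,\qquad a_2\tau_2\bar z_x^2\ll a_1/\tau_1 .
\]
So the coupling terms are negligible. The diagonal terms of $\hat Q_i$ contribute $O(\D)$, since $|\bar\W_x|\lesssim1/\tau_i$. The terms $O(p^2)$ carry an extra factor $\|\V\|_{L^\infty}$.
\end{proof}

Put $\beta(t)=t^{-1}\one_{\{b_1\le b\le2b_0\}}$. Then $\int\beta\,dt\le2\log(2b_0/b_1)$ for every $\delta$.

\begin{lemma}\label{l:energy}
For suitable $N_3,N_4,b_1$ there is a functional $\E_1\asymp\E$ such that $\dot\E_1+c\D\le C\beta\E$, up to a negligible quantity.
\end{lemma}

\begin{proof}
\emph{Step 1: the zeroth-order identity.} Multiply \eqref{per2} by $(a_1\phi,a_2\psi)$ and integrate by parts:
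\begin{multline}\label{e0}
\frac12\frac d{dt}\int(a_1\phi^2+a_2\psi^2)+\int\Big(\frac{(a_1\phi)_x^2}{a_1}+\frac{(a_2\psi)_x^2}{a_2}\Big)
+\frac12\int(\M_1a_1\phi^2+\M_2a_2\psi^2)\\
+\dot k\int a_1\phi\bar w_k
=\int\big((a_1\phi)_x\psi_x+(a_2\psi)_x\phi_x\big)+\int(a_1\phi g_1+a_2\psi g_2).
\end{multline}
The last integral is negligible by Lemma \ref{l:source}. In view of \eqref{w4}, the only obstruction to coercivity on the left is $\mathcal B$. Its first part contributes $C\beta\E$.

For the second part, let $b\le b_1$ and $f=a_1\phi$. If $A$ is large, the contribution of $|\eta|\ge A$ is a small fraction of $c_1t^{-1}\int a_1\phi^2$. Write $d\mathfrak m=e^{-\eta^2/4}\one_{|\eta|\le A}\,d\eta$. The remaining contribution is $\frac18t^{-1.04}\int f^2d\mathfrak m$. The Gaussian Poincar\'e inequality on an interval \cite{BL} states that
\[
\int f^2d\mathfrak m\le2\int f_\eta^2\,d\mathfrak m+\frac1{\mathfrak m(\R)}\Big(\int f\,d\mathfrak m\Big)^2 .
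\]
Since $G\ge e^{-\eta^2/4}$, the gradient term costs at most $\frac14\int a_1^{-1}f_x^2\,dx$. By Lemma \ref{l:burgers}(3), \eqref{dk} and the Cauchy--Schwarz inequality,
\[
t^{-1.04}\Big|\int f\,d\mathfrak m+\sqrt\pi\,\ell_m'\int f\bar w_k\,dx\Big|^2\le\frac{o(1)}t\int a_1\phi^2\,dx,
\]
where $o(1)\to0$ as $A,t\to\infty$ and $b_1\to0$. The $\dot k$ term in \eqref{e0} equals $N_4t^{-1.04}(\int f\bar w_k)^2$. We choose $N_4$ large in terms of $\ell'_m$, then $A$ large and $b_1$ small. This absorbs the second part of $\mathcal B$. By \eqref{w3}, the positive terms left over control $c\int\mathfrak d$.

\emph{Step 2: the cross terms.} The two weights are not comparable, so the first integral on the right of \eqref{e0} has to be cancelled. Let $n_i=a_i/(2\bl)$. Using \eqref{per2} and $p_x=2\phi_x-q_x$, we find
\begin{multline*}
\frac d{dt}\int n_1\phi\psi_x-\int(a_1\phi)_x\psi_x
=\int\Big[(D_1n_1-2\bl_xn_1)\phi\psi_x+\tfrac12n_{1x}q_x^2\\
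+(2n_1\phi_x+n_{1x}\phi)q_{xx}+n_1\psi_x\hat Q_1-(n_1\phi)_x\hat Q_2\Big].
\end{multline*}
Here $|D_1n_1|+|\bl_x|n_1\lesssim a_1/\tau_1$. (The dependence of $\bl$ on $k(t)$ is harmless, since $|\dot k\bar\W_k|\lesssim t^{-3/2}$.) Every term on the right is negligible, by \eqref{w1}. For the first use $a_1\ll a_2\tau_1$. For the second use $n_{1x}\ll\underline a$, and for the third $a_1\ll a_0$. For the last two use \eqref{src} and $a_1\ll a_2\tau_1\le a_2\tau_2$.

Exchanging the two families and reversing $x$ shows in the same way that $\frac d{dt}\int n_2\psi\phi_x+\int(a_2\psi)_x\phi_x$ is negligible.

\emph{Step 3: first derivatives.} From \eqref{per},
\begin{multline*}
\frac12\frac d{dt}\int a_0|\V_x|^2+\int a_0q_{xx}^2
=\frac12\int\Big[\big(a_{0t}+(\dot S-\la)a_{0x}\big)\phi_x^2+\big(a_{0t}+(\dot S+\la)a_{0x}\big)\psi_x^2\Big]\\
+\frac12\int a_0\la_xp_xq_x-\int a_{0x}q_xq_{xx}+\int a_0(Q_{1x}\phi_x+Q_{2x}\psi_x).
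\end{multline*}
The coefficients in the first integral are $O(a_0/\tau_i)\ll a_i$. For the other integrals use $a_0\rho^{-2}\ll\underline a$, the estimate \eqref{cubic}, and
\[
|\la_x|\lesssim\rho^{-2}+|p_x|,\qquad \big|\partial_x\big((\la-\bl)\bar\W_x\big)\big|\lesssim\rho^{-2}|p_x|+\rho^{-3}|p| .
\]
The remaining parts of $Q_{ix}$ are covered by \eqref{src} and $a_0^2/(a_i\tau_i\rho^2)\ll a_i$. So the right side is negligible.

Now add the three steps, with
\[
\E_1=\tfrac12\E-\int n_1\phi\psi_x+\int n_2\psi\phi_x .
\]
This is comparable to $\E$ when $N_3$ is large.
\end{proof}

We next remove the derivatives from the local term.

\begin{lemma}\label{l:damp}
There are $R\ge1$ and a functional $\E_2\asymp\E$ such that, for large $t$,
\begin{equation}\label{e2}
\dot\E_2+c_2\D\le C_2t^m\|\V\|_R^2+C\beta\E+Ct^{-1.05}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{per},
\[
p_t+\dot Sp_x=\la q_x+Q_1+Q_2,\qquad q_t+\dot Sq_x=\la p_x+2q_{xx}+Q_1-Q_2 .
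\]
Hence $h=p_x-\bl q/2$ satisfies
\[
h_t+\dot Sh_x+\tfrac12\la\bl h=(\la-\bl)q_{xx}+O\big(\rho^{-2}|h|+|p_xq_x|+|q_x|+|\V|+|\dot Y|+t^{-3/2}\big).
\]
Multiply by $t^m\zeta h$, where $\zeta=\exp(N_5\arctan\xi-\eps_2r)$. We have
\[
\zeta_t+\dot S\zeta_x\le\big(2s\eps_2-\tfrac s2N_5r^{-2}\big)\zeta .
\]
So for $N_5$ large and $\eps_2$ small the term $\rho^{-2}|h|$ is absorbed. With \eqref{cubic} we get
\[
\frac d{dt}\Big(t^m\!\int\zeta h^2\Big)+ct^m\!\int\zeta p_x^2\lesssim t^m\!\int\zeta(q_x^2+|\V|^2)+t^{-0.03}\D+t^{-1.05}.
\]
In Lemma \ref{l:energy}, fix $\eps$ small enough to absorb the term $\eps\D$. Then add a large multiple of the last inequality, to absorb the local norm of $p_x$. This defines $\E_2$, and $\E_2\asymp\E$ because $t^m\int\zeta h^2\lesssim\E$.

What remains on the right is $Ct^m\int\zeta(q_x^2+|\V|^2)$. Since $\zeta$ decays exponentially, its part over $|\xi|\ge R$ is a small multiple of $\D$ for $R$ large. On $|\xi|\le R$ use $\|q_x\|_R^2\le\eps\|q_{xx}\|_R^2+C_{\eps,R}\|q\|_R^2$.
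\end{proof}

Let $\mathcal L$ be the linearization of \eqref{RI}, with $\dot S=0$, about $\W^S$ in the variables $(t,\xi)$. Put $\mathcal A\V=\mathcal L\V-\mathfrak l(\V)\W^S_\xi$ and
\[
\mathcal N_L(\V)=\int_{-L}^L\Big(r^{-1}\big(|\V_\xi|^2+|(\la(v^S)-s)\psi|^2+\one_{\xi>0}|\phi|^2\big)+r^{-3}|\V|^2\Big)d\xi .
\]
The sizes of the weights and \eqref{tail} show that
\begin{equation}\label{ND}
t^m\mathcal N_L(\V)\le C_3\D\qquad\text{for }t\ge L^2,
\end{equation}
with $C_3$ independent of $L$.

\begin{lemma}\label{l:resolvent}
For each $\eps>0$ there are $L\ge R$ and $C_\eps$ such that
\[
\|\V\|_R^2\le\eps\mathcal N_L(\V)+C_\eps\|(\Lambda-\mathcal A)\V\|_L^2
\]
for all $\Lambda\in\mathbb C$ with $\re\Lambda\ge0$ and all $\V\in H^1(-L,L)$ with $\mathcal A\V\in L^2(-L,L)$.
\end{lemma}

\begin{proof}
Otherwise there are $\Lambda_j$ and $\V_j$ with $\|\V_j\|_R=1$, $\mathcal N_j(\V_j)\le1/\eps$ and $\|(\Lambda_j-\mathcal A)\V_j\|_j\to0$. A subsequence converges, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$, to some $\V\ne0$ with $\mathcal N_\infty(\V)<\infty$. Since $\mathcal A\V_j$ is bounded in $H^{-1}_{\rm loc}$, the numbers $\Lambda_j$ are bounded. So $\mathcal A\V=\Lambda\V$ for some $\Lambda$ with $\re\Lambda\ge0$. This contradicts Lemma \ref{l:liouville} below.
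\end{proof}

\begin{proof}[Proof of Proposition \ref{p:apriori}]
Only \eqref{apriori} remains, and it suffices to prove it at $t=t_1$. Write $\E_*=\E(T)+T^{-0.05}$. On $[T,T+2]$ the claim follows from \eqref{e2} and Gronwall's inequality. So let $t_1\ge T+2$.

Take $\eps=c_2/(8C_2C_3)$, and let $L$ be given by Lemma \ref{l:resolvent}. In the variables $(t,\xi)$, \eqref{per} and \eqref{point} give
\begin{equation}\label{loc}
\|(\partial_t-\mathcal A)\V\|_L\lesssim t^{-1/2}\big(\|\V\|_L+\|\V_\xi\|_L\big)+t^{-3/2}.
\end{equation}
Also $t^m(\|\V\|_L^2+\|\V_\xi\|_L^2)\lesssim\min(\E,\D)$.

We want to apply Plancherel's theorem in time on a finite interval. To pay for the cutoff at $t_1$, we switch on a damping slowly. For large constants $H$ and $N$, put
\begin{gather*}
\alpha(t)=\big(N-(t_1-t)/H^2\big)_+,\qquad \Xi(t)=\exp\Big(-\int_T^t\alpha\Big),\\
\vartheta(t)=\min(1,\,t-T,\,t_1-t)_+,\qquad \mathbf Z=\vartheta\,\Xi\,t^{m/2}\V .
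\end{gather*}
Choose smooth functions $\varphi_j(t)$ with $\sum\varphi_j^2=1$ and $\sum\dot\varphi_j^2\lesssim H^{-2}$, each supported in an interval of length $2H$. On that interval $\alpha$ is within $2/H$ of a constant $\alpha_j\ge0$. Apply Lemma \ref{l:resolvent}, with $\re\Lambda=\alpha_j$, to the Fourier transform in time of $\varphi_j\mathbf Z$. Summing over $j$ gives
\[
\int\|\mathbf Z\|_R^2\,dt\le\eps\int\mathcal N_L(\mathbf Z)\,dt+C\int\Big(\|(\partial_t+\alpha-\mathcal A)\mathbf Z\|_L^2+H^{-2}\|\mathbf Z\|_L^2\Big)dt .
\]
Insert \eqref{ND} and \eqref{loc}, and use the bound already known on $[T,T+1]$:
\[
\int_T^{t_1}\Xi^2t^m\|\V\|_R^2\le\big(C_3\eps+CH^{-2}+CT^{-1}\big)\int_T^{t_1}\Xi^2\D+C\int_{t_1-1}^{t_1}\Xi^2\E+C\E_* .
\]
Here $C$ is independent of $H$ and $N$.

Now multiply \eqref{e2} by $\Xi^2$ and integrate. This produces the extra term $2\int\alpha\,\Xi^2\E_2$ on the left. Since $\alpha\ge N-1$ on $[t_1-1,t_1]$, it absorbs the integral over that interval when $N$ is large. For $H$ and $T_0$ large the term containing $\D$ is absorbed too. Finally $e^{-N^2H^2/2}\le\Xi\le1$, whatever the value of $t_1$. Therefore
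\[
\E(t_1)+\int_T^{t_1}\D\le C\E_*+C\int_T^{t_1}\beta\E .
\]
As $\int\beta\le C$, Gronwall's inequality gives \eqref{apriori}.
\end{proof}

\section{Appendix}

\noindent\textbf{A.1. The eigenvalue problem of the shock.}
Here $\la=\la(v^S)$. In the variables $(\sv,\su)=(p/\la,q)$, the operator $\mathcal L$ is $(\sv,\su)\mapsto(P_\xi,Q_\xi)$, where
\[
P=s\sv+\su,\qquad Q=s\su+\la^2\sv+2\su_\xi .
\]
We use a standard fact from \cite{Co}. Suppose that the matrix of a linear ODE tends, at one end of the line, to a matrix without purely imaginary eigenvalues. Then the ODE has an exponential dichotomy on that half-line, with projections that tend to the spectral projections of the limit.

\begin{lemma}\label{l:spec}
Assume (H1). If $\mathcal L\V=\Lambda\V$ with $\re\Lambda\ge0$, $\Lambda\ne0$ and $\mathcal N_\infty(\V)<\infty$, then $\V=0$.
\end{lemma}

\begin{proof}
Let a dot denote $d/d\tau$, where $\tau=-s\xi/2$. Rename $2\Lambda/s^2$ as $\Lambda$. Put $\mathsf c=\la^2/s^2>0$, $\mathsf k=\mathsf c-1$, $\sX=-P/(s\Lambda)$ and $\sY=Q/(s^2\Lambda)$. Then
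\begin{equation}\label{evp}
\dot\sX=\sv,\qquad \dot\sY=\sv+\Lambda\sX,\qquad \dot\sv=-\mathsf k\sv+\Lambda(\sX+\sY-\sv).
\end{equation}
For constant $\mathsf c$, the exponents $\varkappa$ of this system solve
\[
(\Lambda+\varkappa)^2-\varkappa^2(\Lambda+\varkappa)-\mathsf c\varkappa^2=0 .
\]
Zero is not a root. A nonzero imaginary root would force $\re(\Lambda+\varkappa)<0$, which is impossible. For large real $\Lambda$ the roots are asymptotic to $\pm\sqrt\Lambda$ and $-\Lambda$. By continuity, exactly one root has positive real part. Its eigenvector has $\sX\neq0$ and $\sv\ne0$. By the dichotomies, our solution decays exponentially at both ends.

The function $h=\sY-\sv$ satisfies
\begin{equation}\label{hY}
\dot h+\Lambda h=\mathsf c\sv=\Lambda\sY+\dot\sY-\ddot\sY .
\end{equation}
If $\sigma'$ is monotone, then $\dot{\mathsf c}\ge0$, and
\[
\frac d{d\tau}\Big(\re(\bar\sX\sY)-\frac{|\sX|^2}2-\frac{|h|^2}{2\mathsf c}\Big)\ge|\sv|^2 .
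\]
So the solution vanishes. This is the effective-velocity estimate of \cite{MW,VY}. From now on suppose that $\mathsf c\le4$ and that the solution is not zero.

\emph{Step 1: a bound on $\Lambda$.} Let $f=\mathsf c\sv$. By \eqref{hY}, $\re\int\bar fh\ge0$. Hence
\[
\frac14\int|f|^2\le\int\mathsf c|\sv|^2\le\re\int\bar f\,\sY .
\]
By Plancherel's theorem and \eqref{hY}, there is a real $\varsigma$ such that $\mathsf z=\Lambda+i\varsigma+\varsigma^2$ satisfies $\re(1/\mathsf z)\ge1/4$. With $a=\re\mathsf z\ge\varsigma^2$, this gives $a\le4$ and $(\im\mathsf z)^2\le a(4-a)$. Thus $(\im\Lambda)^2\le2a+2a(4-a)\le25/2$, and so $|\Lambda|^2\le25/2+4\re\Lambda$.

Take $\alpha=0$ if $|\Lambda|^2\le9$, $\alpha=1$ if $9<|\Lambda|^2\le12$, and $\alpha=2$ otherwise. In each case
\begin{equation}\label{alpha}
2\alpha(\alpha+1)<|\Lambda|^2\le9+4\alpha-\alpha^2+6\re\Lambda .
\end{equation}

\emph{Step 2: an invariant cone.} Put
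\[
N=\re(\bar\sX\sY),\qquad M=\re\big(\bar\sv(\sX+\sY)\big)-\tfrac12|\sv|^2,\qquad F=\re(\Lambda\bar\sv\sX).
\]
Along any solution of \eqref{evp},
\begin{align*}
\dot N&=M+\tfrac12|\sv|^2+\re\Lambda\,|\sX|^2,\\
\dot M+\mathsf kM&=F+(2+\mathsf k/2)|\sv|^2+\re\Lambda\,|\sX+\sY-\sv|^2,\\
\dot F+\mathsf kF&=|\Lambda|^2\big(N+|\sX|^2-\re(\bar\sv\sX)\big)+\re\Lambda\,|\sv|^2 .
\end{align*}
Let $M_1=M+\alpha N$ and $F_1=F+(3+\alpha)M+2\alpha N$. Since $\mathsf k>-1$,
\begin{equation}\label{cone}
\begin{aligned}
\dot N+\alpha N&\ge M_1+\tfrac12|\sv|^2,\\
\dot M_1+(\mathsf k+3)M_1&\ge F_1+\alpha\mathsf cN+\tfrac32|\sv|^2,\\
\dot F_1+\mathsf kF_1&\ge2\alpha M_1+\big(|\Lambda|^2-2\alpha(\alpha+1)+2\alpha\mathsf c\big)N .
\end{aligned}
\end{equation}
In the last line we dropped the form
\[
|\Lambda|^2|\sX|^2+\tfrac12(9+5\alpha)|\sv|^2+\re\big(((3+\alpha)\Lambda-|\Lambda|^2)\bar\sv\sX\big),
\]
which is nonnegative by the upper bound in \eqref{alpha}. By the lower bound in \eqref{alpha}, all coefficients on the right of \eqref{cone} are nonnegative. So the open set $\mathcal C=\{N>0,\ M_1>0,\ F_1>0\}$ is forward invariant, for every positive function $\mathsf c$. It is also invariant under multiplication by nonzero complex numbers. It contains $(\sX,\sY,\sv)=(1,1+\Lambda,\eps\Lambda)$ for small $\eps>0$.

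\emph{Step 3: conclusion.} For the constant coefficient $\mathsf c(-\infty)$, a generic point of $\mathcal C$ converges in direction to the unstable eigenvector. So this eigenvector lies in the closure of $\mathcal C$. Along the corresponding exponential solution, a form that vanishes once vanishes identically. Since $\sv\neq0$, the three lines of \eqref{cone} then give $N>0$, $M_1>0$ and $F_1>0$. So the eigenvector lies in $\mathcal C$. Our solution approaches this direction as $\tau\to-\infty$, and therefore lies in $\mathcal C$ for all $\tau$.

We finish with a domination argument in the spirit of \cite{Ru}. Let $(\sX',\sY',\sv')$ be a solution that grows exponentially as $\tau\to+\infty$. Its direction tends to the unstable eigenvector, so $|\sX'|\to\infty$. Add $\eps$ times this solution to ours. For all complex $\eps$ in a small disc, the sum lies in $\mathcal C$ at $\tau=0$, and hence for all $\tau\ge0$. In particular $\sX+\eps\sX'\ne0$ for all such $\eps$ and $\tau$. This means $|\sX'|\le C|\sX|$ for $\tau\geq0$, which contradicts the decay of $\sX$.
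\end{proof}

\noindent\textbf{A.2. The operator with the shift.}

\begin{lemma}\label{l:liouville}
If $\mathcal A\V=\Lambda\V$ with $\re\Lambda\ge0$ and $\mathcal N_\infty(\V)<\infty$, then $\V=0$.
\end{lemma}

\begin{proof}
Write $\mathfrak l=\mathfrak l(\V)$, and recall that $\mathcal L\W^S_\xi=0$. If $\Lambda\ne0$, Lemma \ref{l:spec} shows that $\V+\mathfrak l\,\W^S_\xi/\Lambda=0$. Applying the functional gives $\mathfrak l(1+1/\Lambda)=0$. So $\mathfrak l=0$ and $\V=0$.

If $\Lambda=0$, then $(P,Q)_\xi=\mathfrak l\,U^S_\xi$. We have
\[
\la P=(\la+s)\phi-(\la-s)\psi,\qquad Q-\la P=2(\la-s)\psi+2q_\xi .
\]
Since $\mathcal N_\infty(\V)<\infty$ and $1/r$ is not integrable, $(P,Q)\to0$ along some sequence $\xi\to+\infty$. Hence $(P,Q)=\mathfrak l\,(U^S-U_+)$. In the same way, $Q-\la P\to0$ along some sequence $\xi\to-\infty$. Its limit there is $\mathfrak l(s+\la_m)[v]$, so $\mathfrak l=0$.

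Then $P=Q=0$, that is, $\su=-s\sv$ and $2s\sv_\xi=g'(v^S)\sv$. So $\V$ is a multiple of $\W^S_\xi$. The multiple equals $\mathfrak l(\V)=0$.
\end{proof}

\end{document}
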